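\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sub}{\mathfrak S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A uniform Bram--Halmos theorem]{A uniform Bram--Halmos theorem\\ for operators and multivariable weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is no $k$ for which $k$-hyponormality implies subnormality. We show that the implication holds approximately, in norm, with an error that depends only on $k$. If $T$ is any $k$-hyponormal contraction, then $T$ lies within $Ck^{-1/8}$ of a compact perturbation of a subnormal operator, and $T\oplus T\oplus\cdots$ lies within $Ck^{-1/8}$ of a subnormal operator; the constant $C$ is absolute. We also obtain a stable solution of the Lifting Problem for Commuting Subnormals. After a subnormal summand is added, every $k$-hyponormal tuple of commuting contractions is within $O(k^{-1/4})$ of a tuple with a commuting normal extension. For multivariable weighted shifts a normal summand suffices, with error $O((\log k)^{-1/5})$.
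\end{abstract}

\maketitle

\section{Introduction}

Which commuting subnormal operators extend to commuting normal operators? This is the Lifting Problem for Commuting Subnormals (LPCS). Curto and Yoon showed that joint hyponormality is not enough \cite{CuYo1}, not even for $2$-variable weighted shifts that are flat \cite{CuYo2}. Curto, Lee and Yoon \cite{CLY} showed that a commuting pair lifts exactly when it is $k$-hyponormal for every $k$, and that the tests for $k$ and $k+1$ always differ. The situation for one operator is the same, by the Bram--Halmos criterion \cite{Bra} and the examples in \cite{Cu}. Thus the classes of $k$-hyponormal operators decrease to the subnormal class without reaching it. In this paper we ask whether they approach it \emph{in norm}. Must an operator that passes the first $k$ tests be close to one that passes all of them?

We prove that it must, uniformly, after one of several stabilizations. Write $\Sub$ for the class of subnormal operators or tuples. For every $k$-hyponormal contraction $T$ we show that
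\begin{equation}\label{main}
\dist(T\oplus T\oplus\cdots,\Sub)\le Ck^{-1/8}
\quad\text{and}\quad
\dist_e(T,\Sub)\le Ck^{-1/8},
\end{equation}
where $\dist_e$ is the distance modulo compact operators. If the spectrum of $T$ equals its left essential spectrum, then $T$ itself is within $Ck^{-1/8}$ of $\Sub$ (Corollary \ref{cor1}). Behind \eqref{main} is a stability theorem: a hyponormal operator with an approximate normal extension is, in the same senses, close to an operator with an exact one (Theorem \ref{thm1}). For commuting tuples we prove an estimate of order $k^{-1/4}$ after adding a subnormal summand (Theorem \ref{thm2}). For multivariable weighted shifts, the setting of \cite{CuYo1,CuYo2,CLY}, we show that the summand can be taken normal (Theorem \ref{thm3}). We do not know whether the stabilizations can be dropped altogether; see Remark \ref{open}.

The positive results on LPCS that we know of assume infinitely many conditions, or special structure. For instance, Franks \cite{Fra} assumes that all polynomials of degree at most $5$ in the pair are subnormal; see \cite{LLY} for a discussion. We are not aware of any earlier bound on the norm distance from $k$-hyponormal operators to $\Sub$. The closest results concern almost \emph{normal} operators. Davidson \cite{Dav} proved that an almost normal matrix is close to a normal one after a normal summand is added. Berg and Davidson \cite{BD}, Lin \cite{Lin}, and Kachkovskiy and Safarov \cite{KS} developed this into a complete theory. Those theorems require a small self-commutator, whereas ours may have norm $1$. In the Calkin algebra, Feldman \cite{Fel} proved that essentially subnormal operators have essentially normal extensions. That is a counterpart of our first step (Theorem \ref{approx}), but it does not produce subnormal approximants.

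Three of our tools are adapted from earlier work. The use of the graph of a rescaled intertwiner goes back to Berger and Shaw \cite{BS}. Lemma \ref{putinar} is a holomorphic form of the inequality in Putinar's proof that hyponormal operators are subscalar \cite{Put}. Lemma \ref{swindle} is a telescoping argument familiar from $C^*$-algebra theory (cf.\ \cite{Dad}).

We now fix notation. Hilbert spaces are complex and separable, and $C$ denotes constants that depend only on the number $d$ of operators in a tuple. For $\bT=(T_1,\dots,T_d)$ put $\|\bT\|:=\max_i\|T_i\|$. We call $\bT$ \emph{contractive} if the $T_i$ commute and $\|\bT\|\le1$. A tuple is \emph{normal} if it consists of commuting normal operators, and \emph{subnormal} if it is the restriction of a normal tuple to a common invariant subspace. For $a\in\mathbb Z_+^d$ let $|a|:=\sum a_i$ and $\bT^a:=T_1^{a_1}\cdots T_d^{a_d}$. A commuting tuple on $\HH$ is \emph{$k$-hyponormal} if
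\begin{equation}\label{khyp}
\sum_{|a|,|b|\le k}\langle \bT^ax_b,\bT^bx_a\rangle\ge0\qquad(\text{all }x_a\in\HH).
\end{equation}
By taking a Schur complement, this is equivalent to the joint hyponormality of $(\bT^a)_{1\le|a|\le k}$, the definition used in \cite{CLY}. For $k=1$ it is hyponormality.

We let $\dist(\bT,\Sub)$ be the infimum of $\|\bT-\mathbf S\|$ over the subnormal tuples $\mathbf S$ on the same space, and we define $\dist_e$ likewise with the essential norm $\|\cdot\|_e$. We write $\mathbf A\sim_\theta\mathbf B$ if $\|U\mathbf AU^*-\mathbf B\|\le\theta$ for some unitary $U$. Finally, $T^{(\infty)}:=T\oplus T\oplus\cdots$.

\begin{definition}
Let $\varepsilon>0$. A contractive tuple $\bT$ on $\HH$ is \emph{$\varepsilon$-subnormal} if there is a normal tuple $\bN$ on some $\KK\supseteq\HH$ with $\|\bN\|\le2$ and $\|(N_i-T_i)|_\HH\|\le\varepsilon$ for all $i$.
\end{definition}

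The bound on $\|\bN\|$ costs very little.

\begin{lemma}\label{cut}
Let $\bT$ be contractive, and let $\bN$ be any normal tuple on $\KK\supseteq\HH$ with $\|(N_i-T_i)|_\HH\|\le\varepsilon$ for all $i$. Then $\bT$ is $3\varepsilon$-subnormal. In particular, this is so if $\dist(\bT\oplus\mathbf X,\Sub)<\varepsilon$ for some tuple $\mathbf X$.
\end{lemma}

\begin{proof}
Let $E_i$ be the spectral projection of $N_i$ for $\{|z|>2\}$. Put $a:=\|E_iN_i|_\HH\|$ and $b:=\|E_i|_\HH\|$. Then $2b\le a\le\|E_iT_i\|+\varepsilon\le b+\varepsilon$, so $a\le2\varepsilon$. The normal tuple $(N_i(I-E_i))_{i=1}^d$ therefore has the required properties.
\end{proof}

\section{Approximate Normal Extensions}

In this section we first show that $k$-hyponormal tuples have approximate normal extensions. We then describe a device that turns approximate extensions into exact ones.

\begin{theorem}\label{approx}
Every contractive $k$-hyponormal $d$-tuple is $Ck^{-1/2}$-subnormal.
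\end{theorem}

\begin{proof}
We may assume that $k$ is large, since every contractive tuple is $1$-subnormal. Let $\mathcal W$ be the Banach algebra of series $f=\sum c_{ab}z^a\bar z^b$ with $\|f\|_1:=\sum|c_{ab}|<\infty$. Such a series is determined by its values on the unit polydisc. Put
\[
\Lambda(f):=\sum c_{ab}\bT^{*b}\bT^a .
\]
Then $\|\Lambda(f)\|\le\|f\|_1$, and $\Lambda(|p|^2f)=p(\bT)^*\Lambda(f)p(\bT)$ for analytic polynomials $p$. If $q=\sum_{|b|\le k}\bar z^bp_b(z)$ with analytic polynomials $p_b$, then $\langle\Lambda(|q|^2)x,x\rangle$ is the sum \eqref{khyp} with $x_b=p_b(\bT)x$. Hence $\Lambda(|q|^2)\ge0$.

Let $t:=k/(125d)$. For $w\in\mathbb C^d$, with $|\cdot|$ the Euclidean norm, define elements of $\mathcal W$ by
\[
G_w(z):=\Big(\frac t\pi\Big)^de^{-t|z-w|^2},\qquad
q_w(z):=\Big(\frac t\pi\Big)^{d/2}\sum_{n=0}^k\frac{(-t|z-w|^2/2)^n}{n!}.
\]
Let $B:=\{w:|w|\le4\sqrt d\}$. For $w\notin B$,
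\[
\|G_w\|_1\le(t/\pi)^de^{t(-|w|^2+2\sqrt d|w|+d)}\le(t/\pi)^de^{-7t|w|^2/16}.
\]
Thus the identities
\[
\int_{\mathbb C^d}G_w\,dw=1,\qquad\int_{\mathbb C^d}|z_i-w_i|^2G_w\,dw=\frac1t
\]
hold in $\mathcal W$, and the complement of $B$ contributes at most $C/k$ to each integral. For $w\in B$, the polynomial $t|z-w|^2/2$ has norm at most $25dt/2=k/10$. Estimating the remainder of the exponential series gives
\[
\|q_w^2-G_w\|_1\le2(t/\pi)^de^{k/5}(e/10)^k\le2(t/\pi)^de^{-k}.
\]
The polynomial $q_w$ is real-valued and has degree at most $k$ in $\bar z$. So $A(w):=\Lambda(q_w^2)\ge0$, and the preceding estimates give
\[
\Big\|\int_BA(w)\,dw-I\Big\|\le\frac Ck,\qquad
\Big\|\int_B(w_i-T_i)^*A(w)(w_i-T_i)\,dw\Big\|\le\frac Ck.
\]

Define $V:\HH\to L^2(B;\HH)$ by $(Vx)(w):=A(w)^{1/2}x$, and let $N_i$ be multiplication by $w_i$. The last two inequalities say that $\|V^*V-I\|\le C/k$ and $\|N_iV-VT_i\|^2\le C/k$. The isometry $V(V^*V)^{-1/2}$ is within $C/k$ of $V$, so it too satisfies the second estimate. Use it to identify $\HH$ with a subspace of $L^2(B;\HH)$, and apply Lemma \ref{cut}.
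\end{proof}

From now on $\iota:\HH\to\KK$ denotes the inclusion.

\begin{lemma}[Graph Lemma]\label{graph}
Let $\bT$ be a contractive tuple on $\HH$ and $\bN$ a normal tuple on $\KK\supseteq\HH$. Let $\bM$ be a subnormal tuple on $\FF$ with $\|\bM\|\le5$, and let $\RR$ be a closed invariant subspace for $\bM$. Suppose that $J:\HH\to\FF$ and $\Psi:\FF\to\KK$ are bounded and that
\begin{equation}\label{alg}
\Psi M_i=N_i\Psi,\qquad (M_iJ-JT_i)\HH\subseteq\RR\qquad(1\le i\le d).
\end{equation}
Suppose also that, for some $\tau,\eta>0$,
\begin{equation}\label{small}
\tau\|J\|\le\eta,\qquad\|\Psi J-\iota\|\le\eta,\qquad\|\Psi|_\RR\|\le\tau\eta .
\end{equation}
\begin{enumerate}
\item[(i)] Then $\dist(\bT\oplus\bM|_\RR,\Sub)\le C\eta$.
\item[(ii)] Let $d=1$, and assume that neither $T$ nor $M$ has an eigenvalue. If \eqref{small} is only assumed for the essential norms, then $\dist_e(T\oplus M|_\RR,\Sub)\le C\eta$.
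\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\eta\le1/20$. Define $W:\HH\oplus\RR\to\KK\oplus\FF$ by
\[
W(x,r):=(\Psi g,\tau g),\qquad\text{where }g:=Jx+\tau^{-1}r,
\]
and define operators on $\HH\oplus\RR$ by
\[
X_i(x,r):=\big(T_ix,\ M_ir+\tau(M_iJ-JT_i)x\big).
\]
The vector $g$ associated with $X_i(x,r)$ is $M_ig$. Therefore
\begin{equation}\label{inter}
WX_i=(N_i\oplus M_i)W.
\end{equation}
By \eqref{small}, $\|X_i-T_i\oplus M_i|_\RR\|\le6\eta$, and $W$ is within $3\eta$ of the isometry $(x,r)\mapsto(\iota x,r)$. Hence $\||W|-I\|\le\|W^*W-I\|\le7\eta$.

In particular $W$ is bounded below, so $W=U|W|$ with $U$ an isometry. By \eqref{inter}, the tuple $S_i:=|W|X_i|W|^{-1}$ is unitarily equivalent to the restriction of $\bN\oplus\bM$ to the range of $W$. It is therefore subnormal, and $\|S_i-X_i\|\le C\eta$. This proves (i).

For (ii), the same estimates hold for the essential norm. So $W$ has closed range and finite-dimensional kernel. By \eqref{inter} the kernel is invariant under $X$. But $X$ is triangular and its diagonal entries have no eigenvalues, so $X$ has none, and $\ker W=0$. Thus $|W|$ is invertible, $S:=|W|X|W|^{-1}$ is subnormal, and $\|S-X\|_e\le C\eta$.
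\end{proof}

\section{Approximation in the $1$-variable Case}

In this section we prove \eqref{main}. We apply the Graph Lemma with $\FF$ a sum of Bergman spaces over small discs. Then $M|_\RR$ is automatically close to a diagonal operator, which we then absorb into $T$.

For $\lambda\in\mathbb C$ and $\delta>0$, let $\FF_\lambda$ be the Bergman space of $\HH$-valued holomorphic functions on $\{|z-\lambda|<2\delta\}$, with normalized area measure. Thus $u=\sum u_n(z-\lambda)^n$ has norm given by $\|u\|^2=\sum\|u_n\|^2(2\delta)^{2n}/(n+1)$. Operators on $\HH$ act on $\FF_\lambda$ pointwise.

\begin{lemma}\label{putinar}
If $T$ is hyponormal and $u\in\FF_\lambda$, then
\[
\sum_{n\ge0}\delta^n\|u_n\|\le C\delta^{-1}\|(z-T)u\|.
\]
\end{lemma}

\begin{proof}
Let $B$ be multiplication by $z-\lambda$, a multiple of the Bergman shift. Its self-commutator acts on the $n$-th coefficient as the scalar $4\delta^2/((n+1)(n+2))$. Both $B$ and $B^*$ commute with $T$. So $Y:=B+\lambda-T$ satisfies
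\[
Y^*Y\ge[Y^*,Y]=[B^*,B]+[T^*,T]\ge[B^*,B].
\]
It follows that
\[
\|(z-T)u\|^2\ge4\delta^2\sum_{n\ge0}\frac{4^n(\delta^n\|u_n\|)^2}{(n+1)^2(n+2)}.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

Let $m(A)$ and $m_e(A)$ denote the minima of the spectrum and of the essential spectrum of $|A|$. The functions $\lambda\mapsto m(T-\lambda)$ and $\lambda\mapsto m_e(T-\lambda)$ are $1$-Lipschitz, and the left essential spectrum $\sigma_{\ell e}(T)$ is the zero set of the second. For a finite set $\Sigma\subseteq\mathbb C$, let $D_\Sigma:=\bigoplus_{\lambda\in\Sigma}\lambda I_{\ell^2}$.

\begin{lemma}\label{absorb}
If $T$ is hyponormal and $m_e(T-\lambda)<\theta$ for all $\lambda\in\Sigma$, then $T\sim_{4\theta}T\oplus D_\Sigma$.
\end{lemma}

\begin{proof}
Let $(\lambda_n)$ list each point of $\Sigma$ infinitely often. The spectral subspace of $|T-\lambda_n|$ for $[0,\theta)$ is infinite-dimensional. Inductively, choose in it a unit vector $v_n$ orthogonal to
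\[
v_j,\qquad(T-\lambda_n)^*(T-\lambda_j)v_j,\qquad(T-\lambda_n)(T-\lambda_j)^*v_j\qquad(j<n).
\]
The vectors $(T-\lambda_n)v_n$ are pairwise orthogonal and have norm at most $\theta$. By hyponormality, the same is true of the vectors $(T-\lambda_n)^*v_n$.

Let $P$ be the projection onto $\bigvee_n v_n$, and let $D:=\sum\lambda_n\langle\cdot,v_n\rangle v_n$. Then $\|TP-D\|\le\theta$ and $\|PT-D\|\le\theta$. Hence $T\sim_{2\theta}T'\oplus D_\Sigma$, where $T'$ is the compression of $T$ to $\ker P$. Since $D_\Sigma\cong D_\Sigma\oplus D_\Sigma$, the result follows.
\end{proof}

\begin{theorem}\label{thm1}
Let $T$ be a hyponormal contraction which is $\varepsilon$-subnormal, and put $\delta:=\varepsilon^{1/4}$.
\begin{enumerate}
\item[(i)] There is a finite set $\Sigma\subseteq\{\lambda:m(T-\lambda)<5\delta\}$ such that $\dist(T\oplus D_\Sigma,\Sub)\le C\delta$.
\item[(ii)] We have $\dist(T^{(\infty)},\Sub)\le C\delta$. If $\sigma(T)=\sigma_{\ell e}(T)$, then $\dist(T,\Sub)\le C\delta$.
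\item[(iii)] We have $\dist_e(T,\Sub)\le C\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\delta\le1$. We may also assume that $\dim\HH=\infty$, since otherwise $T$ is normal. Let $N$ on $\KK$ be as in the definition of $\varepsilon$-subnormality, with spectral measure $E$.

Tile the plane by half-open squares $Q_\lambda$ of side $\delta$, centered at the points $\lambda\in\delta(\mathbb Z+i\mathbb Z)$. Let $\Gamma$ be the set of centers of the squares that meet $\{|z|\le2\}$. Then $\#\Gamma\le C\delta^{-2}$ and $\sum_{\lambda\in\Gamma}E(Q_\lambda)=I$. Let $\FF:=\bigoplus_{\lambda\in\Gamma}\FF_\lambda$, and let $M$ be multiplication by $z$. The operator $M$ is subnormal, has no eigenvalues, and has norm at most $5$. Define
\[
\Psi_\lambda g:=\sum_{n\ge0}(N-\lambda)^nE(Q_\lambda)g_n\quad(g\in\FF_\lambda),\qquad
\Psi\big((g_\lambda)_\lambda\big):=\sum_{\lambda\in\Gamma}\Psi_\lambda g_\lambda .
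\]
Since $\|(N-\lambda)E(Q_\lambda)\|\le\delta$, these maps are bounded. They satisfy $\Psi M=N\Psi$, and the $\Psi_\lambda$ have mutually orthogonal ranges. For $u\in\FF_\lambda$,
\[
\Psi_\lambda((z-T)u)=\sum_n(N-\lambda)^nE(Q_\lambda)(N-T)u_n ,
\]
and therefore
\begin{equation}\label{key}
\|\Psi_\lambda((z-T)u)\|\le\varepsilon\sum_n\delta^n\|u_n\| .
\end{equation}

\emph{Proof of (i).} Let $\Sigma:=\{\lambda\in\Gamma:m(T-\lambda)<5\delta\}$. We define a subspace $\RR_\lambda\subseteq\FF_\lambda$ and a map $J_\lambda:\HH\to\FF_\lambda$ for each $\lambda\in\Gamma$.

\textbf{Case 1}: $\lambda\in\Sigma$. Let $\RR_\lambda$ be the closure of $(z-T)\FF_\lambda$, and let $J_\lambda x$ be the constant function $x$. Then $(MJ_\lambda-J_\lambda T)x=(z-T)x\in\RR_\lambda$, and $\Psi_\lambda J_\lambda=E(Q_\lambda)\iota$. By \eqref{key} and Lemma \ref{putinar},
\[
\|\Psi_\lambda|_{\RR_\lambda}\|\le C\varepsilon/\delta .
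\]

\textbf{Case 2}: $\lambda\notin\Sigma$. Let $\RR_\lambda:=0$ and $L:=|T-\lambda|^{-2}(\lambda-T)^*$. Then $L(\lambda-T)=I$, $\|L\|\le1/(4\delta)$, and $(\lambda-T)L$ is an orthogonal projection. For $|z-\lambda|<4\delta$ put
\begin{equation}\label{left}
L_0(z):=(I+(z-\lambda)L)^{-1}L,\qquad (J_\lambda x)(z):=x-(z-T)L_0(z)x .
\end{equation}
Since $L_0(z)(z-T)=I$, we have $MJ_\lambda=J_\lambda T$. The identity
\[
I-(z-T)L_0(z)=(I-(\lambda-T)L)(I+(z-\lambda)L)^{-1}
\]
shows that $\|J_\lambda\|\le2$. The $n$-th Taylor coefficient of $L_0$ has norm at most $(4\delta)^{-n-1}$. So \eqref{key} gives
\[
\|\Psi_\lambda J_\lambda-E(Q_\lambda)\iota\|\le\varepsilon/\delta .
\]

Now let $\RR:=\bigoplus\RR_\lambda$ and $Jx:=(J_\lambda x)_\lambda$. Then \eqref{alg} holds. Using the orthogonality of the ranges of the $\Psi_\lambda$, we obtain
\begin{equation}\label{three}
\|J\|\le C\delta^{-1},\qquad\|\Psi J-\iota\|\le C\varepsilon\delta^{-2},\qquad\|\Psi|_\RR\|\le C\varepsilon\delta^{-1}.
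\end{equation}
As $\varepsilon=\delta^4$, condition \eqref{small} holds with $\tau=\delta^2$ and $\eta=C\delta$. The Graph Lemma gives $\dist(T\oplus M|_\RR,\Sub)\le C\delta$. Finally, $\|(M-\lambda)|_{\RR_\lambda}\|\le2\delta$, so $M|_\RR\sim_{2\delta}D_\Sigma$.

\emph{Proof of (ii).} By (i), $\dist(T^{(\infty)}\oplus D_\Sigma,\Sub)\le C\delta$. Since $m_e(T^{(\infty)}-\lambda)=m(T-\lambda)$, Lemma \ref{absorb} removes the summand $D_\Sigma$.

For $\lambda\notin\sigma(T)$, the operator $(T-\lambda)^{-1}$ is hyponormal, so its norm equals its spectral radius. Hence $\dist(\lambda,\sigma(T))\le m(T-\lambda)$ for all $\lambda$. If $\sigma(T)=\sigma_{\ell e}(T)$, then $m_e(T-\lambda)\le\dist(\lambda,\sigma(T))<5\delta$ on $\Sigma$. In that case Lemma \ref{absorb} applies to $T$ itself.

\emph{Proof of (iii).} The eigenvectors of $T$ span a reducing subspace on which $T$ is normal. Discarding it, we may assume that $T$ has no eigenvalues. This time let $\Sigma:=\{\lambda\in\Gamma:m_e(T-\lambda)<5\delta\}$, and treat the points of $\Sigma$ as in Case 1.

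For $\lambda\notin\Sigma$, the spectral projection $\Pi$ of $|T-\lambda|$ for $[0,4\delta)$ has finite rank. Put $L:=|T-\lambda|^{-2}(I-\Pi)(\lambda-T)^*$, where the inverse is taken on $\ker\Pi$. Again $\|L\|\le1/(4\delta)$, and $(\lambda-T)L$ is an orthogonal projection. Formula \eqref{left} now defines $L_0$ and a map that we call $J_\lambda^0$. This map satisfies the two norm estimates of Case 2, with the same proofs. However, we now have only
\[
L_0(z)(z-T)=I-(I+(z-\lambda)L)^{-1}\Pi .
\]

For $|z-\lambda|<5\delta$, the operator $z-T$ is injective with closed range, hence left invertible. By Allan's theorem \cite{All}, a holomorphic operator function on a disc that is left invertible at each point has a holomorphic left inverse. Let $L_1(z)$ be such a left inverse of $z-T$. Then
\[
L_2(z):=L_0(z)+(I+(z-\lambda)L)^{-1}\Pi L_1(z)
\]
is a holomorphic left inverse of $z-T$ for $|z-\lambda|<4\delta$. Put $(J_\lambda x)(z):=x-(z-T)L_2(z)x$ and $\RR_\lambda:=0$. Then $MJ_\lambda=J_\lambda T$. The Taylor coefficients of $L_2-L_0$ are compact, and its Taylor series converges in norm, uniformly for $|z-\lambda|\le2\delta$. So $J_\lambda-J_\lambda^0$ is compact.

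Thus \eqref{alg} holds, and \eqref{three} holds for the essential norms. Part (ii) of the Graph Lemma gives $\dist_e(T\oplus D_\Sigma,\Sub)\le C\delta$. By Lemma \ref{absorb}, $T\sim_{20\delta}T\oplus D_\Sigma$, and (iii) follows.
\end{proof}

\begin{corollary}\label{cor1}
There is an absolute constant $C$ such that every $k$-hyponormal operator $T$ satisfies
\[
\dist(T^{(\infty)},\Sub)\le Ck^{-1/8}\|T\|,\qquad\dist_e(T,\Sub)\le Ck^{-1/8}\|T\|.
\]
If $\sigma(T)=\sigma_{\ell e}(T)$, then also $\dist(T,\Sub)\le Ck^{-1/8}\|T\|$.
\end{corollary}

\begin{proof}
Rescale $T$ to be a contraction, and combine Theorems \ref{approx} and \ref{thm1}.
\end{proof}

\begin{remark}
Let $T$ be a hyponormal contraction, and let $e(T)$ be the infimum of those $\varepsilon$ for which $T$ is $\varepsilon$-subnormal. Lemma \ref{cut} and Theorem \ref{thm1} give the two-sided estimate
\[
\tfrac13e(T)\le\dist(T^{(\infty)},\Sub)\le Ce(T)^{1/4}.
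\]
\end{remark}

The next example shows that an approximate normal extension does not suffice without hyponormality.

\begin{example}
Let $W$ be multiplication by $z$ on the Bergman space of the unit disc with weight $(1-|z|^2)^{p-1}$. Its weights are $\sqrt{(n+1)/(n+p+1)}$, so $\|[W^*,W]\|\le1/p$. If $Z$ is its normal extension, then $\|(Z^*-W^*)|_\HH\|=\|[W^*,W]\|^{1/2}$. Hence $W^*$ is $p^{-1/2}$-subnormal. On the other hand, $W^*$ is essentially unitary of index $1$, while a subnormal Fredholm operator has index at most $0$. So $\dist_e(W^*,\Sub)\ge1$ for every $p$.
\end{example}

\section{Approximation in the Multivariable Case}\label{multi}

Lemma \ref{putinar} is a one-variable estimate. For tuples we replace the small discs by one large polydisc. The price is that the added summand is only known to be subnormal.

Fix an integer $p\ge1$. Let $\mu_p$ be the product of $d$ copies of the probability measure proportional to $(1-|z/4|^2)^{p-1}$ times area measure on $\{|z|<4\}$. For $j\in\mathbb Z_+^d$,
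\[
\omega_j:=\int|z^j|^2d\mu_p=\prod_{i=1}^d\omega(j_i),\qquad\text{where }\ \omega(x):=16^x\prod_{r=1}^p\frac r{x+r}.
\]
The binomial series gives
\begin{equation}\label{sum}
\sum_j\frac{4^{|j|}}{\omega_j}=\Big(\frac43\Big)^{d(p+1)}.
\end{equation}
Let $\mathbf Z$ be the normal tuple of coordinate multiplications on $L^2(\mu_p;\HH)$. Let $\FF$ be the subspace of holomorphic functions, and let $\bM:=\mathbf Z|_\FF$. For a contractive tuple $\bT$ on $\HH$, define
\[
\Phi:\FF\to\HH,\qquad\Phi\Big(\sum z^jf_j\Big):=\sum\bT^jf_j .
\]
By \eqref{sum}, $\Phi$ is bounded, and $\Phi M_i=T_i\Phi$. So $\RR:=\ker\Phi$ is invariant under $\bM$, and $\mathbf R_p:=\bM|_\RR$ is a subnormal tuple.

\begin{lemma}\label{cover}
If $\bT$ is $\varepsilon$-subnormal, then
\[
\dist(\bT\oplus\mathbf R_p,\Sub)\le C(4/3)^{d(p+1)/4}\varepsilon^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\bN$ be as in the definition of $\varepsilon$-subnormality. Let $Jx$ be the constant function $x$, and put $\Psi(\sum z^jf_j):=\sum\bN^jf_j$. The map $\Psi$ is bounded by \eqref{sum}. Moreover $\|J\|=1$, $\Phi J=I$ and $\Psi J=\iota$, and \eqref{alg} holds.

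Telescoping gives $\|\bN^j\iota-\iota\bT^j\|\le2^{|j|}\varepsilon$. By \eqref{sum} and the Cauchy--Schwarz inequality,
\[
\|\Psi|_\RR\|\le\|\Psi-\iota\Phi\|\le\varepsilon(4/3)^{d(p+1)/2}.
\]
Apply the Graph Lemma with $\tau=\eta$ equal to the square root of the right-hand side.
\end{proof}

\begin{theorem}\label{thm2}
For every contractive $k$-hyponormal $d$-tuple $\bT$ there is a subnormal $d$-tuple $\mathbf R$ such that
\[
\dist(\bT\oplus\mathbf R,\Sub)\le Ck^{-1/4}.
\]
\end{theorem}

\begin{proof}
Combine Theorem \ref{approx} with Lemma \ref{cover} for $p=1$.
\end{proof}

\section{$k$-hyponormal Multivariable Weighted Shifts}

In this section we show that for weighted shifts the summand in Theorem \ref{thm2} can be taken normal. We assume neither flatness nor the subnormality of the components.

Let $\one_i\in\mathbb Z_+^d$ be the $i$-th unit vector. A \emph{$d$-variable weighted shift} is a commuting tuple on $\ell^2(\mathbb Z_+^d)$ such that $T_ie_n$ is a positive multiple of $e_{n+\one_i}$ for all $i$ and $n$. Its \emph{moments} are $\gamma_n:=\|\bT^ne_0\|^2$, so that
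\[
\bT^je_l=(\gamma_{l+j}/\gamma_l)^{1/2}e_{l+j}.
\]
If $\bT$ is contractive, then $\gamma$ is nonincreasing in each variable. Below, inequalities, minima and rounding of multi-indices are understood coordinatewise, and $|\cdot|$ is the $\ell^1$ norm.

\begin{lemma}\label{mid}
Let $\bT$ be a contractive $k$-hyponormal weighted shift. If $|l-l'|+d\le2k$ and $m:=\lceil(l+l')/2\rceil$, then $\gamma_m^2\le\gamma_l\gamma_{l'}$.
\end{lemma}

\begin{proof}
Put $l'':=2m-l$. Then $l''-l'\in\{0,1\}^d$, so $\gamma_{l''}\le\gamma_{l'}$. With $u:=\min(l,l'')$ we can write
\[
l=u+2a,\qquad l''=u+2b,\qquad m=u+a+b,\qquad|a|+|b|\le k.
\]
It suffices to show that $\gamma_m^2\le\gamma_l\gamma_{l''}$, and this is trivial if $a=b$. Otherwise apply \eqref{khyp} with $x_a=s\bT^ae_u$, $x_b=t\bT^be_u$ and all other vectors zero. We get $s^2\gamma_l+2st\gamma_m+t^2\gamma_{l''}\ge0$ for all real $s,t$, as required.
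\end{proof}

We keep the notation of Section \ref{multi}. The main point is that $\RR$ almost reduces $\mathbf Z$.

\begin{lemma}\label{reduce}
Let $\bT$ be a contractive $k$-hyponormal weighted shift, and let $d(p+1)\le k$. If $P$ is the projection of $L^2(\mu_p;\HH)$ onto $\RR$, then
\[
\|PZ_i(I-P)\|\le Cp^{-1/5}\qquad(1\le i\le d).
\]
\end{lemma}

\begin{proof}
The vectors $f_{j,l}:=\omega_j^{-1/2}z^je_l$ form an orthonormal basis of $\FF$, and
\[
M_if_{j,l}=\rho(j_i)^{1/2}f_{j+\one_i,l},\qquad\rho(x):=\frac{16(x+1)}{x+p+1}.
\]
On $[-1,\infty)$ the function $\rho$ is increasing, takes values in $[0,16)$, and has Lipschitz constant at most $16/p$. Since $Z_i$ is normal,
\[
\|P_\FF Z_i(I-P_\FF)\|^2=\|[M_i^*,M_i]\|\le16/p.
\]
It remains to estimate $PM_i$ on $\FF\ominus\RR$.

\emph{Step 1: a formula for the norm.} The space $\FF\ominus\RR$ is spanned by the vectors $\Phi^*e_n$. After normalization, these are
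\[
q_n:=\sum_{0\le j\le n}\pi_n(j)^{1/2}f_{j,n-j},\qquad\pi_n(j):=\frac{c_n}{\omega_j\gamma_{n-j}},
\]
where $c_n$ is chosen so that $\pi_n$ is a probability distribution.

The space $\FF$ is graded by $j+l$. The projection $P$ preserves this grading, and $M_i$ shifts it by $\one_i$. So the vectors $PM_iq_n$ are pairwise orthogonal, and it suffices to bound each of them. Since $M_i^*\Phi^*=\Phi^*T_i^*$, the vector $M_i^*q_{n+\one_i}$ is a multiple of $q_n$. Hence
\begin{equation}\label{expect}
\begin{aligned}
\|PM_iq_n\|^2&=\|M_iq_n\|^2-\|M_i^*q_{n+\one_i}\|^2\\
&=\sum_{j,j'}\pi_n(j)\pi_{n+\one_i}(j')\big(\rho(j_i)-\rho(j_i'-1)\big).
\end{aligned}
\end{equation}
The pairs with $j_i-j_i'\le p^{3/5}$ contribute at most $32p^{-2/5}$. We will show that the other pairs have total probability at most $C/p$.

\emph{Step 2: large indices.} For every $n$, the monotonicity of $\gamma$ gives $\pi_n(j)\le\pi_n(j)/\pi_n(0)\le1/\omega_j$. By \eqref{sum},
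\[
\sum_{|j|>dp}\pi_n(j)\le(4/3)^d3^{-dp}.
\]
So we may confine ourselves to pairs with $|j|,|j'|\le dp$.

\emph{Step 3: distant pairs.} Take such a pair with $j_i-j_i'>p^{3/5}$. Put
\[
l:=n-j,\qquad l':=n+\one_i-j',\qquad h:=\lfloor(j+j'-\one_i)/2\rfloor .
\]
Then $n-h=\lceil(l+l')/2\rceil\ge0$, and $h\ge0$ because $j_i\ge1$. Also $|l-l'|+d\le2dp+1+d\le2k$. By Lemma \ref{mid},
\[
\pi_n(j)\pi_{n+\one_i}(j')\le\frac{c_nc_{n+\one_i}}{\omega_j\omega_{j'}\gamma_{n-h}^2}
=\pi_n(h)\pi_{n+\one_i}(h+\one_i)\frac{\omega_h\omega_{h+\one_i}}{\omega_j\omega_{j'}}
\le\frac{\omega_h\omega_{h+\one_i}}{\omega_j\omega_{j'}}.
\]

The function $\varphi:=\log\omega$ satisfies $|\varphi'|\le4+\log p$ on $[0,\infty)$, and
\[
\varphi''(x)=\sum_{r=1}^p(x+r)^{-2}\ge\frac1{(d+1)^2p}\qquad(0\le x\le dp).
\]
The coordinates of $h$ and of $h+\one_i$ differ by at most $1$ from those of the real midpoint $(j+j')/2$. These two facts give
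\[
\frac{\omega_h\omega_{h+\one_i}}{\omega_j\omega_{j'}}
\le Cp^{2d}\exp\Big(-\frac{(j_i-j_i')^2}{4(d+1)^2p}\Big)
\le Cp^{2d}\exp\Big(-\frac{p^{1/5}}{4(d+1)^2}\Big).
\]
There are at most $(dp+1)^{2d}$ pairs under consideration, so their total probability is at most $C/p$.

Steps 2 and 3 show that \eqref{expect} is at most $Cp^{-2/5}$, uniformly in $n$. This completes the proof.
\end{proof}

\begin{lemma}\label{swindle}
Let $\mathbf Z$ be a normal tuple, and let $\mathbf A$ and $\mathbf B$ be tuples, not necessarily commuting. Suppose that $\|\mathbf A\|\le4$ and $\mathbf Z\sim_\theta\mathbf A\oplus\mathbf B$ for some $\theta>0$. Then there are normal tuples $\mathbf D$ and $\mathbf D'$ with $\mathbf A\oplus\mathbf D'\sim_{3\theta}\mathbf D$.
\end{lemma}

\begin{proof}
Choose an integer $\nu\ge4/\theta$, and let $\mathbf D':=\bigoplus_{s=0}^{\nu-1}\frac s\nu\mathbf Z$. Let $\mathbf 0$ be the zero tuple on the space of $\mathbf A$. Regrouping the copies of $\mathbf A$, we get
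\[
\mathbf A\oplus\mathbf D'\sim_\theta\mathbf 0\oplus\bigoplus_{s=0}^{\nu-1}\Big(\frac{s+1}\nu\mathbf A\oplus\frac s\nu\mathbf B\Big)
\sim_\theta\mathbf 0\oplus\bigoplus_{s=0}^{\nu-1}\frac s\nu(\mathbf A\oplus\mathbf B)\sim_\theta\mathbf 0\oplus\mathbf D'.
\]
Take $\mathbf D:=\mathbf 0\oplus\mathbf D'$.
\end{proof}

\begin{theorem}\label{thm3}
Let $\bT$ be a contractive $k$-hyponormal $d$-variable weighted shift, with $k\ge2$. Then there is a normal $d$-tuple $\mathbf D$ such that
\[
\dist(\bT\oplus\mathbf D,\Sub)\le C(\log k)^{-1/5}.
\]
\end{theorem}

\begin{proof}
We may assume that $k$ is large. Let $p:=\lfloor(\log k)/d\rfloor-1$. Then $d(p+1)\le\log k$, so $(4/3)^{d(p+1)/4}\le k^{1/12}$. By Theorem \ref{approx} and Lemma \ref{cover}, there is a subnormal tuple $\mathbf S$ with
\[
\|\bT\oplus\mathbf R_p-\mathbf S\|\le Ck^{-1/6}.
\]
Let $\mathbf B$ be the compression of $\mathbf Z$ to $\RR^\perp$. Since $\RR$ is invariant, Lemma \ref{reduce} gives $\mathbf Z\sim_\theta\mathbf R_p\oplus\mathbf B$ with $\theta=Cp^{-1/5}$. Apply Lemma \ref{swindle} with $\mathbf A=\mathbf R_p$. We obtain
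\[
\bT\oplus\mathbf D\ \sim_{3\theta}\ \bT\oplus\mathbf R_p\oplus\mathbf D'\ \sim_{Ck^{-1/6}}\ \mathbf S\oplus\mathbf D',
\]
and the last tuple is subnormal.
\end{proof}

Adding a normal summand changes neither $k$-hyponormality nor the existence of a commuting normal extension. Up to such a summand, Theorem \ref{thm3} says that the $k$-th test decides LPCS for weighted shifts with an error that tends to $0$ uniformly. The examples in \cite{CLY} show that the error cannot be $0$ for any $k$.

\begin{remark}\label{open}
We leave three questions open. First, we do not know whether $\dist(T,\Sub)\to0$ uniformly over all $k$-hyponormal contractions, with no stabilization. The difficulty comes from the points $\lambda$ at which $m(T-\lambda)$ is small but $m_e(T-\lambda)$ is not. For almost normal matrices, the corresponding step leads from Davidson's theorem \cite{Dav} to Lin's \cite{Lin}. Second, we do not know whether the summand in Theorem \ref{thm2} can be taken normal for tuples other than weighted shifts when $d\ge2$. Third, we do not know the optimal rates.
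\end{remark}

\end{document}
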